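# Thin nonlinearly elastic plates supported over a small area. Rigidity inequalities and boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinearly elastic plate of thickness $h$ is clamped over an area of diameter $r\ge h$ on one base and is otherwise free. In linear elasticity such a support transmits no bending moment as $r\to0$. We show that in nonlinear bending the outcome depends on the relation between $r$ and $h$. If $|\ln r|\ll|\ln h|^{1/2}$, the limit is Kirchhoff's functional with both the position and the tangent frame prescribed at a point. If $r\le h^\gamma$ for some $\gamma>0$, only the position survives. In the latter case, turning the plate about its support costs more than linear theory predicts, by a factor between $|\ln h|^{1/2}$ and $|\ln h|^{1-c_*}$.

## 1 Introduction

### 1.1 A plate held over a small area

Let $\omega\subset\mathbb R^2$ be a smooth bounded convex domain and $\theta\subset\mathbb R^2$ a bounded open set, both containing the origin. The plate
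$$\Omega_h=\omega\times(-h/2,h/2)$$
is clamped over $\theta_r=r\theta\times\{-1/2\cdot h\}$, where $h\le r\ll1$. The rest of its surface is traction-free. We ask what remains of this support in the two-dimensional limit.

Buttazzo, Cardone and Nazarov [2, 3] treated linear elasticity, with $r=h$ and a clamped edge. The support then leaves a point condition on the deflection and none on the slope. The reason is that the gradient of an $H^2$ function has no point values.

For finite rotations this reason disappears. The limit deformations are $H^2$ isometric immersions [6], and these are continuously differentiable [11]. A condition on the tangent frame at one point therefore makes sense. Whether the three-dimensional problem produces such a condition is the subject of this paper.

### 1.2 Formulation of the problem; main results

The stored energy $W:\mathbb R^{3\times3}\to[0,\infty]$ is continuous and frame indifferent. It vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $W\ge c\operatorname{dist}^2(\cdot,SO(3))$. Let $\mathcal A_{h,r}$ consist of the deformations $u\in H^1(\Omega_h)^3$ equal to the identity on $\theta_r$. We put
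$$E_h(u)=h^{-3}\int_{\Omega_h}W(\nabla u)$$
and write $\bar u$ for the average of $u$ across the thickness. As in [6], self-contact is not excluded.

Let $\iota x=(x,0)$. The *defect* of a map $y$ from a planar set into $\mathbb R^3$ is
$$D[y]=I-\nabla y^\top\nabla y.$$
An *isometry* is an $H^2$ map with zero defect. Kirchhoff's functional on isometries is
$$E_0(y)=\frac1{24}\int_\omega Q_2(II),\qquad Q_2(F)=\min_{b\in\mathbb R^3}\nabla^2W(I)[F+b\otimes e_3]^2,$$
where $II$ is the second fundamental form.

**Theorem 1.** *For small $r$, all $h\le r$ and all $u\in\mathcal A_{h,r}$,*
$$\frac1h\int_{\Omega_h}|\nabla u-I|^2\le C\Big(1+\frac{|\ln r|}{|\ln h|^{1/2}}\Big)E_h(u)+\frac C{|\ln h|^{1/2}}.\tag{1.1}$$

The corresponding Korn inequality has the factor $|\ln r|$. This factor is attained by Kirchhoff displacements with deflection $x_1\chi(\ln|x|/\ln r)$, where $\chi$ is a cut-off function. Thus a unit tilt costs about $1/|\ln r|$ in linear theory. We compare this with
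$$\mathcal E(h,r)=\inf\Big\{E_h(u):u\in\mathcal A_{h,r},\ \int_{\Omega_h}|\nabla u-I|^2\ge|\Omega_h|\Big\}.$$

**Theorem 2.** *There is an absolute constant $c_*\in(0,1/2)$ such that, for small $h$ and $|\ln h|^{1-c_*}\le|\ln r|\le|\ln h|$,*
$$c\,\frac{|\ln h|^{1/2}}{|\ln r|}\le\mathcal E(h,r)\le C\,\frac{|\ln h|^{1-c_*}}{|\ln r|}.$$

**Theorem 3.** *Let $h\le r=r(h)\to0$. If $u_h\in\mathcal A_{h,r}$ have bounded energy, then a subsequence of $\bar u_h$ converges in $H^1(\omega)^3$. With respect to this convergence, $E_h$ on $\mathcal A_{h,r}$ $\Gamma$-converges to $E_0$, restricted to the following isometries and equal to $+\infty$ elsewhere:*

*(a) those with $y(0)=0$ and $\nabla y(0)=\iota$, if $|\ln r|=o(|\ln h|^{1/2})$;*

*(b) those with $y(0)=0$, if $|\ln r|\ge|\ln h|^{1-c_*}$.*

In case (a) a vanishing support acts as a rigid clamp, which never happens in linear elasticity. Case (b) includes $r=h$ and every $r=h^\gamma$ with $0<\gamma\le1$. The support then acts as a ball joint, free even to spin about the normal. We do not determine the exact power of $|\ln h|$ in Theorem 2, nor the limit in the window between (a) and (b).

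### 1.3 Rigidity, crumpling and boundary layers

Friesecke, James and Müller [6, 7] derived $E_0$ from three-dimensional elasticity. Their estimates control the rotations in $H^1$, so they give the factor $|\ln r|$ in (1.1) and no information at a point. Weighted rigidity estimates for thin domains, with weights attached to the edge, appear in [9]. We know of no earlier derivation of point conditions for $E_0$.

Theorem 1 has two ingredients. The first is that a plate of bounded energy has little Gaussian curvature after mollification at a suitable scale. This principle is due to Conti and Dondl [4], and Lemma 5 is a version of it; see also [13]. The second is Lemma 4, which converts small curvature into control of the gradient across many scales.

The boundary layer behind case (b) is crumpled. Conti and Maggi [5] approximated short maps at energy $h^{5/3}$ per unit thickness, which is too much for our purpose. The confinement problem has since been taken up in [13], where a lower bound $h^2|\ln h|$ is proved, and in [14], whose construction also proceeds by folding and rounding. Proposition 7 belongs to this circle of ideas, and we claim no novelty for the scale $h^2|\ln h|$ itself. We need a local estimate that allows the defect to degenerate, so we prove it in full. The proof uses Nash–Kuiper corrugations [10] and a folding in the spirit of Burago and Zalgaller [1].

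Crumpling alone does not give the power gain in Theorem 2. That comes from the long developable cell of Lemma 11.

### 1.4 Architecture of the paper

Section 2 proves Theorem 1 and derives the point conditions. Section 3 estimates the energy needed to remove a positive defect. Section 4 builds the boundary layer and completes the proofs of Theorems 2 and 3.

We write $B_b$ for the disc of radius $b$ about the origin, and $f\simeq g$ for two-sided bounds by constants.

## 2 Rigidity inequalities

### 2.1 An inequality involving the Hessian determinant

**Lemma 4.** *Let $0<a<b$ and $v\in C^\infty(\overline B_b)$. Suppose that $\Delta=\min_{\partial B_b}\partial_1v-\max_{\partial B_a}\partial_1v>0$. Then*
$$\Delta^4\le C\Big(1+\ln\frac ba\Big)^2\int_{B_b}|\nabla^2v|^2\int_{B_b}|\det\nabla^2v|.$$

**Proof.** Denote the two integrals by $E$ and $K$, and let $\mathcal J$ be the open interval between the two extrema. For $t\in\mathcal J$, let $O_t$ be the component of $\{\partial_1v<t\}$ containing $\partial B_a$, with its holes filled. These sets increase with $t$, and $B_a\subset O_t\Subset B_b$. Let $L(t)$ be the diameter of $O_t$ and $S(t)$ the area of its convex hull.

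For a regular value $t$, the boundary $\partial O_t$ is a smooth Jordan curve in $\{\partial_1v=t\}$. Let $V(t)$ be the total variation of $\partial_2v$ along this whole level set. The coarea formula gives $\int_{\mathcal J}V\le K$.

Let $l_t$ be the affine function tangent to $v$ at a point of $\partial O_t$. Along $\partial O_t$ we have $d(v-l_t)=\pi\,dx_2$, where $\pi$ vanishes at that point and has variation at most $V$. Integration by parts gives $|v-l_t|\le2LV$ on $\partial O_t$. We claim that
$$|v-l_t|\le4L(t)V(t)\quad\text{in }O_t.\tag{2.1}$$
Otherwise there is $V'>V$ such that $v-l_t-\sigma x_2$ has an interior extremum for every $|\sigma|\le V'$. At this extremum $\nabla v=\nabla l_t+\sigma e_2$. The values of $\partial_2v$ on the level set would then fill an interval of length $2V'$, which is impossible.

Let $t<t'$ be regular values. By (2.1), $|l_t-l_{t'}|\le4L(t')(V(t)+V(t'))$ on the convex hull of $O_t$. This hull contains a horizontal segment of length at least $S(t)/L(t)$. Hence
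$$(t'-t)S(t)\le8L(t')^2\big(V(t)+V(t')\big).\tag{2.2}$$
The intermediate curves lie in $O_{t'}$ and have length at least $L(t)$. The coarea formula and the Cauchy–Schwarz inequality give
$$(t'-t)^2L(t)^2\le S(t')\int_{\{t<\partial_1v<t'\}}|\nabla^2v|^2.\tag{2.3}$$

Divide $\mathcal J$ into $N=\lceil1+\ln(b/a)\rceil$ equal intervals. The total increase of $\ln(LS)$ is at most $3N$. So on one of the intervals $L$ and $S$ vary by bounded factors, $\int V\le4K/N$, and the integral in (2.3) is at most $4E/N$. Choose regular values $t,t'$ in its first and last thirds with $V\le CK/\Delta$. Then (2.2) and (2.3) give
$$\Delta^2S/L^2\le CNK,\qquad\Delta^2L^2/S\le CNE.$$
Their product is the assertion. ∎

### 2.2 Curvature of the mollified plate

Let $u\in\mathcal A_{h,r}$ with $E=E_h(u)\le M$. Constants may depend on $M$. By [7, Theorem 6] there are a bounded field $R\in H^1(\omega)^{3\times3}$ and $R_0\in SO(3)$ with
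$$\frac1h\int_{\Omega_h}|\nabla u-R|^2\le Ch^2E,\qquad\int_\omega|\nabla R|^2+\frac1h\int_{\Omega_h}|\nabla u-R_0|^2\le CE.\tag{2.4}$$

Fix $b_0$ with $B_{8b_0}\subset\omega$, and a radial mollifier $\varphi_t$ supported in $B_t$. On $B_{6b_0}$ the map $Y=\varphi_h*\bar u$ satisfies
$$|\nabla Y|\le C,\qquad\|\nabla^2Y\|_2^2\le CE,\qquad\|\nabla Y-R\iota\|_2+\|D[Y]\|_2\le Ch\sqrt E.$$
We cut $Y$ off to an affine map outside $B_{5b_0}$, keeping the bound on $\nabla^2Y$. Put $Y_t=\varphi_t*Y$.

**Lemma 5.** *There is a function $\mathsf k\ge0$ with $\int_0^\infty\mathsf k(t)\,dt/t\le CE$ such that, for $t\le b\le2b_0$ and $j=1,2,3$,*
$$\int_{B_b}|\det\nabla^2Y_t^j|\le\mathsf k(t)+Cbh\,t^{-2}.$$

**Proof.** Let $g=\nabla Y_t^\top\nabla Y_t$. Where $|g-I|\le1/2$, the tangential part of $\nabla^2Y_t$ is $O(|\nabla g|)$. Splitting $\nabla^2Y_t$ into normal and tangential parts, we obtain at every point
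$$|\det\nabla^2Y_t^j|\le\Big|\sum_i\det\nabla^2Y_t^i\Big|+C|\nabla^2Y_t||\nabla g|+C|\nabla^2Y_t|^2|g-I|.$$
The sum on the right equals $-\frac12\operatorname{curl}\operatorname{curl}g$. Write
$$g=I-\varphi_t*D[Y]-\mathcal C,\qquad\mathcal C=\varphi_t*(\nabla Y^\top\nabla Y)-g.$$

Fix $x$ and let $Z$ be $Y$ minus the second-order Taylor polynomial of $Y_t$ at $x$. Put $\alpha=t|\nabla^2Y_t(x)|\le C$. Let $\beta^2$ and $e$ be the means of $|\nabla Z|^2$ and $|D[Y]|$ over $x+B_t$.

The covariance $\mathcal C$ does not change when an affine map is subtracted from $Y$. Hence $|\mathcal C|+t|\nabla\mathcal C|\le C(\alpha^2+\beta^2)$ at $x$. Moreover,
$$-\tfrac12\operatorname{curl}\operatorname{curl}\mathcal C=\sum_i\big(\varphi_t*\det\nabla^2Y^i-\det\nabla^2Y^i_t\big)$$
does not change when a quadratic polynomial is subtracted. It is therefore $O(\beta^2t^{-2})$. Altogether,
$$|\det\nabla^2Y_t^j|\le Ct^{-2}(\beta^2+\alpha^3+e).$$

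We have $\int_{B_b}e\le Cbh$. Put $\mathsf k(t)=Ct^{-2}\int_{\mathbb R^2}(\beta^2+\alpha^3)$. By Plancherel's theorem,
$$\int\beta^2\le C\int|\widehat{\nabla Y}|^2\min(1,|t\xi|^4)\,d\xi,$$
so this term contributes at most $CE$. By the Sobolev inequality, $t^{-2}\int\alpha^3\le C\big(t^{1/3}\|\nabla^2Y_t\|_{\dot H^{1/3}}\big)^3$. The expression in brackets is bounded, and its square has integral at most $CE$ with respect to $dt/t$. ∎

### 2.3 The rigidity estimate and the point conditions

**Proof of Theorem 1.** The estimate is trivial for $E>1$. Let $E\le1$, $n=|\ln h|$ and $\bar E=E+1/n$. Let $F_b$ be the mean of $\nabla Y$ over $B_b$. Poincaré's inequality on dyadic annuli gives
$$|F_a-F_b|^2\le CE\big(1+\ln(b/a)\big),\qquad a<b.\tag{2.5}$$

On a cylinder of radius $Cr$ containing $\theta_r$, the mean square of $\nabla u$ minus a constant matrix is at most $CE$, by (2.4). The trace of $u$ on the lower base is then within $Cr\sqrt E$ of an affine map, in mean square. The clamping condition therefore gives $|F_r-\iota|^2\le CE$.

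Suppose that $b=he^k\le b_0$, $k\ge\sqrt n$ and $he^{0.8k}\le a\le b$. Choose $t\in(he^{0.6k},he^{0.7k})$ with $\mathsf k(t)\le CE/k$. Lemma 5 gives
$$\int_{B_{2b}}|\det\nabla^2Y^j_t|\le CE/k+Ce^{-0.2k}\le C\bar E/k.$$
There is a circle with radius in $(a/2,a)$ on which $|\nabla Y_t-F_a|\le C\sqrt E$. There is also one with radius in $(b,2b)$ on which $|\nabla Y_t-F_b|\le C\sqrt E$. Apply Lemma 4 to $\pm Y_t^j$ in both coordinate directions. This yields
$$|F_a-F_b|^2\le C\bar E\big(1+k^{-1/2}\ln(b/a)\big).\tag{2.6}$$

Let $k_0=\ln(b_0/h)$. If $r\ge he^{0.8k_0}$, we use (2.6) once. Otherwise $|\ln r|\simeq n$, and we use it successively with $k=(0.8)^ik_0$. The increments are at most $C\bar E^{1/2}k^{1/4}$, and their sum is at most $C\bar E^{1/2}n^{1/4}$. If $k$ falls below $\sqrt n$ before the radius $r$ is reached, (2.5) gives the same bound for the remainder. In all cases
$$|F_{b_0}-\iota|^2\le C\bar E\big(1+|\ln r|/\sqrt n\big).$$
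Finally, $|R_0\iota-F_{b_0}|^2\le CE$ and $|R_0-I|\le C|R_0\iota-\iota|$. So (2.4) gives (1.1). ∎

**Proposition 6.** *Under the assumptions of Theorem 3, a subsequence of $\bar u_h$ converges in $H^1$ to an isometry $y$ with $y(0)=0$ and $E_0(y)\le\liminf E_h(u_h)$. In case (a), also $\nabla y(0)=\iota$.*

**Proof.** Compactness up to translations and the lower bound are [6, Theorems 4.1 and 6.1]. On $r\theta$ we have $|\bar u-\iota x|\le h+\int|\partial_3u|\,dx_3$. With (2.4) and $|\nabla Y|\le C$, this gives $|Y(0)|\le Cr$. The translations are therefore bounded, and $y(0)=0$.

In case (a), choose $t\in(h^{0.4},h^{0.3})$ with $\mathsf k(t)\le C/|\ln h|$. Then $h\ll t\ll r$ and
$$\int_{B_{b_0}}|\det\nabla^2Y_t^j|\le C/|\ln h|.$$
The same bound on $\bar u-\iota x$ gives $|\nabla Y_t-\iota|\le Ch/t$ on $\partial B_{cr}$.

Also $Y_t\rightharpoonup y$ in $H^2(B_{b_0})$. By Fatou's lemma, for almost every $b$ a subsequence of $\nabla Y_t$ converges uniformly to $\nabla y$ on $\partial B_b$. Recall that $\nabla y$ is continuous [11]. If $\nabla y(0)\ne\iota$, we may fix a small $b$ for which the gap $\Delta$ of Lemma 4 stays positive for some entry and sign. But that lemma gives $\Delta^4\le C|\ln r|^2/|\ln h|\to0$. ∎

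## 3 The energy of a positive defect

### 3.1 A local estimate

This section uses absolute constants $p,q$ (large) and $a,w_0$ (small), chosen in this order. Put $\eta=w_0^{1/10}$ and $d_0=w_0^{20}$.

Let $U\subset\hat\omega$ be bounded open sets and $\Theta=\operatorname{dist}(\cdot,\partial\hat\omega)^2$. Let $y\in C^2(U)^3$ have positive definite defect $D$. Denote its least eigenvalue by $d$ and its *anisotropy* by $A=|D|/d$. Let $\ell$ be the largest 1-Lipschitz function satisfying
$$\ell\le\operatorname{dist}(\cdot,\partial U),\qquad\ell|\nabla^2y|\le\sqrt d,\qquad\ell|\nabla D|\le\eta d.$$
We define the *density* and the *mass* of $y$ by
$$\mathsf m=A^pd\,\ell^{-2},\qquad M_h(y,U)=\int_U\mathsf m\,\ln(2+\ell/h)\,\Theta.$$

**Proposition 7.** *Suppose that $A^2d\le d_0$ and $M_h(y,U)<\infty$. Then there is a map $y^*$ such that $y^*-y$, extended by zero, belongs to $H^2_{loc}(\hat\omega)^3$, and*
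$$\|y^*-y\|_{W^{1,\infty}}\le C\sup|D|^{1/2},\qquad\int_U\big(|\nabla^2y^*|^2+h^{-2}|D[y^*]|^2\big)\Theta\le CM_h(y,U).$$

The proof, in Section 3.4, replaces $y$ by exact isometries except on a set carrying half the mass, and then iterates.

We shall compare maps in an anisotropic norm. Given a linear isometry $Q:\mathbb R^2\to\mathbb R^3$, put
$$\|X\|_\delta=\delta^{-2}|X^{\rm tan}|+\delta^{-1}|X^{\rm nor}|,$$
with components taken relative to the range of $Q$. Rotating $Q$ by $O(\delta)$ gives an equivalent norm. If $|\nabla y-Q|\le C\delta$ and $\|\nabla X\|_\delta\le C$, expansion of the metric gives
$$\begin{aligned}|D[y+X]-D[y]|&\le C\delta^2\|\nabla X\|_\delta,\\|\nabla(D[y+X]-D[y])|&\le C\delta^2\|\nabla^2X\|_\delta+C\delta|\nabla^2y|\,\|\nabla X\|_\delta.\end{aligned}\tag{3.1}$$

### 3.2 Degenerate defects

Given $\Lambda\ge1$ and $\zeta\in(0,1]$, write $f\preceq g$ if $f\le C(\Lambda/\zeta)^Cg$ with an exponent *independent of $q$*. In the applications, $s$ is a local length, $\beta$ is a local slope, and $\zeta$ measures the distance to $\partial U$.

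**Lemma 8.** *Suppose that, on a disc in $U$ with centre $x_0$ and radius $\succeq s$,*
$$\beta^2\zeta^q\preceq d,\qquad|D|+s|\nabla D|\preceq\beta^2\zeta^q,\qquad(|\nabla^2y|-\kappa_0)_+\preceq\beta\zeta^{q/2}/s,\tag{3.2}$$
*where $s,\beta,\zeta,\kappa_0$ are numbers. Then, at $x_0$,*
$$\mathsf m\le C\eta^{-2}\Lambda^C\beta^2s^{-2}+CA^p\kappa_0^2.\tag{3.3}$$

**Proof.** Shrink the disc to a radius $r_0\succeq\eta s$ such that $r_0|\nabla D|\le\eta d$ on it. Then $d$ varies by a bounded factor, and $\ell(x_0)^{-1}\le C(r_0^{-1}+\sup|\nabla^2y|/\sqrt d)$. Hence $\mathsf m-CA^p\kappa_0^2\preceq\eta^{-2}\beta^2\zeta^qs^{-2}$. For large $q$, the factor $\zeta^q$ absorbs the negative powers of $\zeta$. ∎

Where the surface is curved, the factor $A^p$ in the last term must be removed. A shift along the normal does this.

**Lemma 9.** *In the setting of Lemma 8, let $y=K\circ\Psi$, where $K$ is a smooth isometry multiplied by a constant close to one. Assume that $\nabla\Psi$ is close to $I$ and that, for some $\alpha\le1$,*
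$$|\nabla^2\Psi|\preceq\beta^2\zeta^q/s,\qquad|\nabla^2K|\le\alpha/s,\qquad|\nabla^kK|\preceq\alpha s^{1-k}\quad(k=3,4).$$
*Write the second fundamental form of $y$ as $\kappa\,m\otimes m$, where $\kappa$ is the nonzero principal curvature, and let $\nu$ be the normal. Let $t$ and $\vartheta$ be functions with*
$$0\le t\ll1,\qquad|\nabla^kt|\preceq\beta^2\zeta^qs^{-k},\qquad\vartheta\simeq\frac\alpha s\Big(\frac\zeta\Lambda\Big)^{C_1},\qquad|\nabla^k\vartheta|\preceq\vartheta s^{-k}\quad(k\le2).$$
*Suppose that $D+t\,m\otimes m$ has bounded anisotropy where $\kappa\neq0$. Suppose also that $(\beta/\alpha)^2\zeta^q\le c(\zeta/\Lambda)^{C_2}$ on the support of $t$. Here $C_1,C_2$ are large and independent of $q$, and $c$ is small. Then*
$$y+\psi\nu,\qquad\psi=\frac{t\kappa}{\kappa^2+\vartheta^2},$$
*satisfies (3.2), and (3.3) holds for it with the last term replaced by $C\alpha^2s^{-2}$.*

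**Proof.** We have $0\le\psi\kappa\le t$ and $|\nabla^k\psi|\preceq\beta^2\zeta^q\alpha^{-1}s^{1-k}$ for $k\le2$. The new defect is
$$D+(2\psi\kappa-\psi^2\kappa^2)\,m\otimes m-\nabla\psi\otimes\nabla\psi.$$
The smallness assumption gives $|\nabla\psi|^2\le d/2$, so (3.2) persists.

On a smaller disc, $\kappa$ varies by less than $\vartheta$. There we may take $\kappa_0=C(|\kappa(x_0)|+\vartheta)$. If $|\kappa(x_0)|\ge\vartheta$, then $\psi\kappa\ge t/2$ and the new anisotropy is bounded. Otherwise $A^p\vartheta^2\le C\alpha^2s^{-2}$, provided $C_1$ is large. ∎

### 3.3 Joining isometries at a contact point

Let $\varpi(t)$ be the multiple of $(t-1)_+^q(2-t)_+^q$ with integral one. Put $H(\tau)=\int\max(t,\tau)\varpi(t)\,dt$. Thus $H=3/2$ for $\tau\le1$ and $H=\tau$ for $\tau\ge2$. For $\tau=P/\rho$ we have
$$\nabla^2\big(\rho H(\tau)\big)=H'(\tau)\nabla^2P+\Big(\int_\tau^\infty t\varpi\,dt\Big)\nabla^2\rho+\varpi(\tau)\rho\,\nabla\tau\otimes\nabla\tau.\tag{3.4}$$

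Let $w\le w_0$, $\epsilon=w^a$, $\Lambda=1/\epsilon$ and $\delta\le w^{10}$. Consider discs $B^i$ with centres $x^i$ and radii $r_i\simeq1$. Any two are externally tangent or at distance at least $c$, and the contact points are at mutual distance at least $c$. What follows is local, so the unit of length and $\delta$ may change by bounded factors between neighbouring contacts.

Near a contact point $z$, put
$$s=(|x-z|^2+w^2)^{1/2},\qquad\rho=\epsilon s(2+\epsilon\ln s)+c_0|x-z|^2.$$
Away from the contacts, extend these functions with $s\simeq1$, $\rho\simeq c_0$ and $|\nabla^k\rho|\le C_kc_0$. Here $c_0$ is a small constant. Differentiation shows that, for $1\le t\le2$,
$$I+t\nabla^2\rho\ge c\epsilon^2s^{-1}I,\qquad I+t\nabla^2\rho\simeq\epsilon w^{-1}I\ \text{ where }s\le Cw.\tag{3.5}$$

Put $P=\frac12(r_i^2-|x-x^i|^2)$ in $B^i$, $P=0$ outside the discs, and $\tau=P/\rho$. Let $\sigma_i\simeq w^{3/2}\delta^2$ be numbers that differ by $O(w^{8/5}\delta^2)$ for neighbouring discs, and put $\lambda_i=(1+\sigma_i)^{-1}$.

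Suppose we are given a map $Y$ on $\{\tau<3\}$ and maps $Y_i$ on $B^i$ such that $Y_i/\lambda_i$ is an isometry. We assume the following on $\{\tau<3\}$, with some $1\le\Lambda_0\le\Lambda$.

1. Locally, $\nabla Y$ is within $C\delta$ of a linear isometry, and $|\nabla Y^\top\nabla Y-\lambda_i^2I|+s|\nabla D[Y]|\le Cw^{8/5}\delta^2$.
2. In $B^i$, $\|\nabla^k(Y_i-Y)\|_\delta\le Cw^{8/5}s^{-k}$ for $k\le2$.
3. The second derivatives of $Y$ and $Y_i$ vanish unless $s\le Cw$. There $|\nabla^kY|+|\nabla^kY_i|\le C\Lambda_0^k\delta w^{1-k}$ for $k=2,3,4$, and the rulings of $Y_i$ make an angle $O(w)$ with the line of centres.

**Lemma 10.** *There is a map $y'$ equal to the isometry $Y_i(x^i+(x-x^i)/\lambda_i)$ on $B^i\cap\{\tau\ge2\}$. On $\{\tau<2\}$ it is $C^2$, lies within $C\delta$ of $Y$ in $C^1$, and has positive defect with $A^2d\le\delta^2/4$. The integral of its density over any unit disc is at most $C\Lambda_0^4\epsilon\delta^2$.*

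**Proof.** Let $\chi$ vanish for $\tau\le1/4$ and equal one for $\tau\ge1/2$. Put $\hat Y=Y+\chi(\tau)(Y_i-Y)$ in $B^i$ and $\hat Y=Y$ elsewhere. Use the same cut-off to join the constants $\sigma_i$ to a smooth interpolant, and call the resulting function $\sigma$. Define
$$\Psi=x-\sigma\nabla\big(\rho H(\tau)\big),\qquad y=\hat Y\circ\Psi.$$
The map $\Psi$ moves points by $O(\delta^2)$, so it changes $\tau$ negligibly. Where $\tau\ge2$ it equals $x^i+(x-x^i)/\lambda_i$.

By (3.4),
$$\mathcal H:=I+\nabla^2(\rho H)=\int_\tau^\infty(I+t\nabla^2\rho)\varpi\,dt+\frac{\varpi(\tau)}\rho\,\mathbf n\otimes\mathbf n,\qquad\mathbf n=\nabla P-\tau\nabla\rho.$$
For $\tau\ge3/4$ we have exactly
$$D[y]=I-(I-\lambda_i\sigma_i\mathcal H)^2.$$
For $\tau\le3/4$, assumptions 1–3 and (3.1) give the same formula with an error $\mathcal R$ satisfying $|\mathcal R|+s|\nabla\mathcal R|\le C\Lambda^Cw^{8/5}\delta^2/s$. In that region $\sigma_i\mathcal H\ge c\epsilon^2w^{3/2}\delta^2s^{-1}I$, so the error is negligible when $a$ is small.

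Thus $D[y]\simeq\sigma_i\mathcal H$, and (3.2) holds with
$$\zeta=\min(1,2-\tau),\qquad\beta^2=w^{3/2}\delta^2/s.\tag{3.6}$$
We can take $\kappa_0=0$ unless $s\le Cw$, and $\kappa_0=C\Lambda_0^2\delta/w$ there.

Where $s\le Cw$, the first term of $\mathcal H$ has bounded anisotropy by (3.5). In particular, $A\le C$ for $\tau\le1$. Also $\mathbf n$ is nearly parallel to the rulings. For $\tau>3/4$ we may therefore apply Lemma 9 with $t=\sigma_i\varpi(\tau)/\rho$ and $\alpha=C\Lambda_0^2\delta$. Its smallness condition holds because $(\beta/\alpha)^2\le Cw^{1/2}$. Let $y'$ be the shifted map.

The set $\{\tau<2,\ s\le Cw\}$ has area $O(\epsilon w^2)$. The integral of the density is therefore at most
$$C\eta^{-2}\Lambda^Cw^{3/2}\delta^2\int s^{-3}+C\Lambda_0^4\delta^2w^{-2}\cdot\epsilon w^2\le C\big(w^{3/10-Ca}+\Lambda_0^4\epsilon\big)\delta^2.$$
Also $A^2d\le C\Lambda^Cw^{1/2}\delta^2$. Choosing $a$ and then $w_0$ small completes the proof. ∎

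Where $s\simeq1$ we have $\rho\simeq1$, so the proof gives (3.2) there with $\Lambda=1$.

### 3.4 Proof of Proposition 7

We construct a map $y'$ and an open set $U'\subset U$ with
$$\begin{gathered}A'^2d'\le d/2\ \text{ on }U',\qquad M_h(y',U')\le\tfrac12M_h(y,U),\\\int_{U\setminus U'}\big(|\nabla^2y'|^2+h^{-2}|D[y']|^2\big)\Theta\le CM_h(y,U),\\\ell^{-1}|y'-y|+|\nabla y'-\nabla y|\le C|D|^{1/2}.\end{gathered}\tag{3.7}$$
Throughout, $w=w_0$ and $\delta=\sqrt d$. The small absolute constant $\eta_0$ is fixed in Step 2, independently of $q$, $a$ and $w_0$.

*Step 1: making the defect nearly conformal.* Choose a partition $\sum\chi_j^2=1$, with $|\nabla^k\chi_j|\le C\ell^{-k}$, subordinate to discs of radii $\ell(x_j)/4$ and centres $x_j$. The discs can be divided into an absolute number $m_0$ of disjoint families. Write $(D-dI)(x_j)=\alpha_j^2\,e_j\otimes e_j$ with $|e_j|=1$, so that $\alpha_j^2\le Ad$.

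Treat the families successively. On a disc of the $k$th family put $\lambda=(NA(x_j))^k/\ell(x_j)$, with $N$ large. Add to the current map
$$\frac{\sqrt2\,\alpha_j\chi_j}\lambda\sin(\lambda e_j\cdot x)\,\nu-\frac{\alpha_j^2\chi_j^2}{4\lambda}\sin(2\lambda e_j\cdot x)\,\mathbf t.$$
Here $\nu$ and $\mathbf t$ are the normal of the current map and its derivative along $e_j$, both mollified at scale $1/\lambda$.

Suppose $\kappa$ bounds the current second derivatives. The metric then increases by $\alpha_j^2\chi_j^2e_j\otimes e_j$, up to an error
$$O\big(\alpha_j\kappa/\lambda+\alpha_j^2/(\lambda\ell)+A^2d^2\big).$$
The new second derivatives are $O(\kappa+\alpha_j\lambda)$. By induction $\kappa\le C\sqrt{Ad}\,(NA)^{k-1}/\ell$, so the error is $O((N^{-1}+d_0)d)$. Freezing $D-dI$ at $x_j$ costs a further $O(\eta d)$.

We obtain a map $y_1$. With $\ell_1=c_1\ell A^{-m_0-1}$ and $c_1$ small, it satisfies
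$$|D[y_1]-\delta^2I|\le\eta_0\delta^2,\qquad\ell_1|\nabla^2y_1|\le\eta_0\delta,\qquad|\nabla\ell_1|\le\eta_0,\qquad\ell_1|\nabla\delta|\le\eta\delta.$$
We now fix $p=2m_0+2$, so that $\mathsf m\simeq\delta^2\ell_1^{-2}$.

*Step 2: folding.* Take a maximal $\ell_1$-separated set in $U$. Move its points successively by at most $\ell_1/10$, so that
$$|\det(1,x,|x|^2)|\ge c\ell_1^4$$
for any four points within distance $20\ell_1$. At each step this excludes only a small area, since the determinant is a quadratic polynomial in the new point with a coefficient bounded below.

The Voronoi cells of the resulting net tile $U$ and have diameters $O(\ell_1)$. Each Voronoi vertex has exactly three nearest net points. Each Voronoi edge has length at least $c\ell_1$, since otherwise four net points would be almost cocircular.

We shall choose a point $b$ on each Voronoi edge $oo'$. We then triangulate $U$ by joining each net point to the points $o,b,o'$ on the boundary of its cell. Let $y_0=y_1$ on the net. At the other vertices we choose $y_0$ so that each edge of the triangulation is shortened by the factor $(1+w^{3/2}\delta^2)^{-1}$, with $\delta$ evaluated at a fixed nearby point.

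To see that this is possible, rescale locally so that $\ell_1=1$. In a suitable frame, write the images as $((1-\delta^2/2)x+\delta^2\mathsf u,\ \delta\mathsf v)$. The chord lengths of $y_1$ show that $\mathsf u,\mathsf v=O(\eta_0)$ at the four net points surrounding a Voronoi edge. The length conditions are $O(w^{3/2}+\delta^2)$ perturbations of
$$2(x-x')\cdot(\mathsf u-\mathsf u')+(\mathsf v-\mathsf v')^2=|x-x'|^2.\tag{3.8}$$
By the implicit function theorem and compactness, it suffices to find nondegenerate solutions of (3.8) when $\mathsf u=\mathsf v=0$ on the net.

At a Voronoi vertex take $\mathsf u=0$, and take $\mathsf v>0$ equal to the circumradius. This solution is nondegenerate because the three net points are not collinear.

For an edge, let the two adjacent net points be $(0,\pm e)$. Let $o=(t_0,0)$ and $o'=(t_1,0)$, with $t_1\ge|t_0|$. Put
$$R_j=(t_j^2+e^2)^{1/2},\qquad k_0=\frac{t_0}{R_0+e},\qquad k_1=\frac{R_1+e}{t_1},$$
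so that $|k_0|<1<k_1$. The four equations at $b=(t,0)$ are solved by $\mathsf u_2=0$ and
$$t=\frac{2e}{k_1-k_0},\qquad\mathsf v=e+k_0t,\qquad2\mathsf u_1=(t-t_0)(1-k_0^2)=(t-t_1)(1-k_1^2).$$
The last equality shows that $t_0<t<t_1$.

The difference of the equations for $(0,\pm e)$ determines $\mathsf u_2$. In the variables $(t,\mathsf u_1,\mathsf v)$, the remaining Jacobian has the rows
$$t\,(-1-k_0k_1,\ 2,\ k_0+k_1),\qquad(t-t_j)(-1-k_j^2,\ 2,\ 2k_j),\quad j=0,1.$$
Its determinant is a nonzero multiple of $t(t-t_0)(t-t_1)(k_1-k_0)^3$, as required.

On the four triangles around $b$, the model function $\mathsf v$ equals $e+k_0x_1-|x_2|$ or $-e+k_1x_1+|x_2|$. Its gradient therefore jumps by at least 2 across every edge through $b$.

We have obtained a uniformly nondegenerate triangulation and a piecewise affine map $y_0$. Its metric is
$$(1+w^{3/2}\delta^2)^{-2}I+O(w^{8/5}\delta^2).$$
The jumps of $\nabla y_0$ are $O(\delta)$. At every vertex, at least one edge has a jump of size at least $c\delta$.

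*Step 3: rounding.* Place a disc of radius $c\ell_1$ at each vertex. Cover the remaining part of each edge by a row of a fixed large number of equal tangent discs. This is a configuration as in Section 3.3. Put $\sigma_i=w^{3/2}\delta(x^i)^2$.

Fix a smooth function $G$ with $G(t)=|t|$ for $|t|\ge1$ and $\int_{-1}^1(G'^2-1)=0$. Put $F(t)=\int_{-1}^t(G'^2-1)$.

Near an edge, take its length as the unit and write $y_0=\mathbf a_0+\mathbf a_1x_1+\mathbf a_2x_2+\mathbf j|x_2|$. The products $\mathbf a_1\cdot\mathbf a_2$, $\mathbf a_1\cdot\mathbf j$ and $\mathbf a_2\cdot\mathbf j$ are $O(w^{8/5}\delta^2)$. We *round the edge with width $b$* by replacing $\mathbf j|x_2|$ with
$$\mathbf j\,bG(x_2/b)-\tfrac12|\mathbf j|^2\,\mathbf a_2\,bF(x_2/b).\tag{3.9}$$
For constant $b$, this changes the metric by $O(w^{8/5}\delta^2)$, because $F'=G'^2-1$. If $b$ is affine in $x_1$ with slope $O(w)$, the change is $O(w\delta^2)$.

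Let $Y$ be $y_0$ rounded with constant width $w$. The rounded strips meet $\{\tau<3\}$ only where $s\le Cw$. Assumption 1 of Section 3.3 holds.

On a disc centred inside an edge, the rounded map is a cylinder. Let $Y_i$ parametrize the same cylinder with metric $\lambda_i^2I$. The change is tangential and of size $O(w^{8/5}\delta^2)$.

On a disc centred at a vertex, round each edge with a width that grows linearly from $0$ at the vertex to $w$ at the contact point. On $\{\tau<3\}$, the result differs from $Y$ by $O(w^2s^{-k})$ in the norms of assumption 2. Subtracting $y_0(x^i)$ and dividing by $\lambda_i$, we get a 1-homogeneous map $X$. On the unit circle, $|X|=1+O(w^{8/5}\delta^2)$. The spherical curve $X/|X|$ has speed $1+O(w\delta^2)$ on the rounded arcs, which have length $O(w)$. Its speed is $1+O(w^{8/5}\delta^2)$ elsewhere.

On one edge with $|\mathbf j|\ge c\delta$, replace $G$ by $G+tG''$ in the first term of (3.9). Since $\int G'G'''=-\int G''^2\ne0$, the length of the spherical curve becomes
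$$2\pi-c'|\mathbf j|^2w\,(t+O(t^2))+O(w^{8/5}\delta^2),\qquad c'\simeq1.$$
This equals $2\pi$ for some $t=O(w^{3/5})$. Parametrize the curve by arclength as $\gamma(\phi)$. In polar coordinates about $x^i$, put
$$Y_i=y_0(x^i)+\lambda_i|x-x^i|\,\gamma(\phi).$$
Then $Y_i/\lambda_i$ is an isometry away from the apex.

The change of $G$, the normalization and the reparametrization are each $O(w^{8/5})$ in $\|\cdot\|_\delta$. Each derivative costs $O(1/w)$ on the rounded arcs. Between these arcs $Y_i$ is affine. So assumptions 2 and 3 hold with $\Lambda_0=1$.

*Step 4: conclusion.* Apply Lemma 10 and put $U'=\{\tau<2\}$. Per triangle, the integral of the new density is at most $C\epsilon\delta^2$, whereas that of the old one is at least $c\delta^2$. Also $\ell'\le C\ell_1\le\ell$, and both $\Theta$ and $\ln(2+\ell/h)$ vary by bounded factors on each triangle. Hence the mass is halved if $w_0$ is small.

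On the cylinders, the bending energy is at most $C(w_0)\delta^2$. On the cones, $|\nabla^2y'|\le C(w_0)\delta/|x-x^i|$. Within distance $\min(h,r_i/2)$ of each apex, interpolate to a rigid motion whose gradient is within $C\delta$ of $\nabla y'$. Each cone then has energy at most $C(w_0)\delta^2\ln(2+r_i/h)$. This proves (3.7).

The second derivatives of $y'-y$, and the quantities $\ell^{-1}\nabla(y'-y)$ and $\ell^{-2}(y'-y)$, are square integrable with weight $\Theta$. Since $\ell\le\operatorname{dist}(\cdot,\partial U)$, a cut-off argument shows that the extension by zero lies in $H^2_{loc}(\hat\omega)$.

Now iterate. After $k$ stages, the bending energy on the remaining open set is at most $C2^{-k}M_h$, and the defect there is at most $2^{-k}$. Taking $k$ large proves the proposition. ∎

## 4 The boundary layer and the convergence theorem

### 4.1 A cell that turns its centre

Let $J_j$ generate the rotations about $e_j$. Let $w$ be small, and put $\epsilon=w^a$ and $\mu=\epsilon^{1/40}$. Suppose that $\delta_*\le\delta\le2\delta_*\le w^{10}$. Put $f_*=C_*\mu^2\delta_*^2$, where $C_*$ is a large absolute constant.

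**Lemma 11.** *There are a map $y\in H^2_{loc}(\mathbb R^2)^3$ with $|\nabla y-\iota|\le C\delta$ and an open set $U$ such that*
$$y=(1-f_*)\iota x\ \text{ for }|x|\ge6,\qquad y=(1-f_*)e^{\delta J_1}\iota x\ \text{ for }|x|\le7w^4.$$
*The defect vanishes outside $U$. In $U$, the map is $C^2$ and has positive defect with $A^2d\le C\delta^2$. Moreover,*
$$\int_{\mathbb R^2\setminus U}|\nabla^2y|^2\le\delta^2w^{-2},\qquad\int_{U\cap\{w^4<|x|<7\}}\mathsf m\le C\mu\delta^2.$$

The point is the factor $\mu$, a positive power of $w$, which is gained at the price of only $O(|\ln w|)$ dyadic scales about the centre. The cell is a thin ridge whose rulings focus exponentially at two tips.

**Proof.** *Step 1: the ridge.* Choose a smooth even function $g(T)$, nonincreasing for $T>0$, such that
$$g=1\text{ on }[0,1],\qquad g=0\text{ on }[1/\mu,\infty),\qquad|g^{(k)}|\le C_k\mu\quad(k\ge1).$$
Require also that $g'=-\mu$ on $\mathcal I=[1/\mu-2,1/\mu-1]$.

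Let $\Xi$ be an odd function with $\Xi'=\mu^4$ except on $\pm\mathcal I$, and with
$$\int_0^\infty g\,\Xi'=\int_0^\infty g^2\,\Xi'=0.\tag{4.1}$$
On $\mathcal I$, the function $g/\mu$ is bounded and affine with slope $-1$. So a smooth correction of size $O(\mu)$ there achieves (4.1).

Put $\xi_0=we^{-1/\mu}$. For $0\le x_1\le1$, define $T(x)$ by
$$x_2=X(T,x_1):=\xi_0\sinh T+(1-x_1)\,w\,\Xi(T).$$
This is possible because $\partial_TX\ge\frac12\xi_0\cosh T+(1-x_1)\mu^4w$. The level sets of $T$ are segments with direction $(1,-w\Xi)$.

Solve
$$R'=\delta g'\,R\,(J_1-w\Xi J_2),\qquad R(0)=e^{\delta J_1}.$$
The generator annihilates $(1,-w\Xi,0)$, so the field $R(T(x))\iota$ is curl-free. It is the gradient of an isometry $K_+$ with $K_+(0)=0$. Since $\int g'^2\le C\mu$, the lower bound on $\partial_TX$ gives
$$\int|\nabla^2K_+|^2\le C\delta^2\iint\frac{g'^2}{\partial_TX}\,dT\,dx_1\le C\delta^2\mu^{-4}w^{-1}.\tag{4.2}$$

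Write $R=Se^{\delta gJ_1}$. Then $S'=-\delta w\,\Xi g'S\,(\cos(\delta g)J_2+\sin(\delta g)J_3)$, and hence
$$S=\exp\Big(-\delta wJ_2\int_0^T\Xi g'\Big)-\delta^2wJ_3\int_0^T\Xi gg'+O(\delta^3).\tag{4.3}$$
Thus $\|(S-I)\iota\|_\delta\le Cw$. By (4.1), $S=I+O(\delta^3)$ for $|T|\ge1/\mu$. Also $S=I$ for $|T|\le1$.

Let $K_-$ be the mirror image of $K_+$ under reflection of the first coordinate in both source and target.

*Step 2: the middle.* Let $Y^c$ be the isometric cylinder with $Y^c(0)=0$ and gradient $e^{\delta g(T(0,x_2))J_1}\iota$. For $|x|\le Cw$ we have $\partial_TX\ge\mu^4w$, and therefore
$$\|\nabla^k(K_\pm-Y^c)\|_\delta\le C\mu^{-C}w^{2-k}\quad(k\le2),\qquad|\nabla^kK_\pm|+|\nabla^kY^c|\le C\mu^{-8k}\delta w^{1-k}\quad(2\le k\le4).$$
For $|x_2|\ge w$ these maps are affine, and their gradients differ by $O(\delta^3)$.

Apply Lemma 10 to the two discs of radius 10 centred at $(\pm10,0)$, in the region where the maps are defined. We take
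$$\sigma=w^{3/2}\delta^2,\qquad Y=\frac{Y^c}{1+\sigma},\qquad Y_\pm=\frac{K_\pm}{1+\sigma},\qquad\Lambda_0=\mu^{-8}.$$
This gives a map $y'$ whose density has integral at most $C\mu^{-32}\epsilon\delta^2\le C\mu\delta^2$. Outside the narrow set $\{\tau<2\}$ about the $x_2$-axis, $y'$ consists of slightly dilated copies of $K_\pm$. After a dilation by $1+O(\sigma)$, we may assume that their tips are $(\pm1,0)$.

*Step 3: the tips.* From now on, $s$ denotes the distance to the nearer tip. Let $\mathcal R_k=\{|x_2|<k(1-|x_1|)\}$.

In $\mathcal R_3\setminus\mathcal R_{1/2}$, near a tip, we have $\xi_0\cosh T\simeq s+\xi_0$. Hence
$$|\nabla^ky'|\le C\mu\delta s^{1-k},\qquad k=2,3,4,$$
and these derivatives vanish unless $c\xi_0\le s\le Cw$.

For each dyadic $s_j$, let $L_j$ be the rigid motion which agrees with $y'$ at the tip and has gradient $e^{\delta g(T_j)J_1}\iota$, where $\xi_0\sinh T_j=s_j$. In the region just considered,
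$$|g(T)-g(T_j)|\le C\mu\big(1+|\ln(s/s_j)|\big).$$
Use (4.3) and $w\ll\mu^2$, and integrate along rays from the tip. For $s\simeq s_j$ this gives
$$\|\nabla^k(y'-L_j)\|_{\mu\delta}+\|\nabla^k(L_{j+1}-L_j)\|_{\mu\delta}\le Cs^{1-k},\qquad k\le2,$$
with the norm taken relative to $\nabla L_j$. For $s\simeq1$ the same bounds hold with $\iota x$ in place of $L_j$. For $s\le c\xi_0$ all these maps coincide.

Join $y'$ on $\mathcal R_2$ to the maps $L_j$ outside $\mathcal R_3$ by a partition of unity at scale $s$, using $\iota x$ away from the tips. By (3.1), the resulting map $\hat Y$ satisfies
$$|D[\hat Y]|+s|\nabla D[\hat Y]|\le C\mu^2\delta^2,\qquad|\nabla^2\hat Y|\le C\mu\delta/s\quad\text{outside }\mathcal R_1.\tag{4.4}$$
It is rigid for $s\le c\xi_0$.

To make the defect positive, put
$$\Phi=\Phi_++\Phi_-,\qquad\Phi_\pm=\int_{-1}^1(\pm x_1-1+\alpha x_2)_+^{2+\mu}(1-\alpha^2)^{q-1}\,d\alpha.$$
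This convex function vanishes exactly on $\overline{\mathcal R_1}$. Let $\zeta_\pm$ be the proportion of those $\alpha$ for which the bracket is positive. Differentiation under the integral gives
$$\begin{gathered}|\nabla^2\Phi_\pm|\simeq\partial_1^2\Phi_\pm\simeq s^\mu\zeta_\pm^{q+\mu},\\\nabla^2\Phi_\pm\ge cs^\mu\zeta_\pm^{q+\mu+2}I,\qquad|\nabla^3\Phi_\pm|\le Cs^{\mu-1}\zeta_\pm^{q-1}.\end{gathered}\tag{4.5}$$
Notice that $s^\mu\simeq1$ for $c\xi_0\le s\le C$. Define
$$y=\hat Y\circ(x-C_3\mu^2\delta^2\nabla\Phi),$$
with $C_3$ large. This does not change $y'$ in $\mathcal R_1$. We check (3.2) outside $\mathcal R_1$, with $\Lambda=1$ and $\beta^2=\mu^2\delta^2s^\mu$.

- Outside $\mathcal R_{3/2}$, (4.4) and (4.5) give $D[y]\simeq\beta^2I$. So the anisotropy is bounded.
- In $\mathcal R_{3/2}\setminus\mathcal R_1$ near a tip, $y$ is an isometry composed with a planar map. The rulings are nearly parallel to $e_1$, and $D_{11}\simeq|D|$. Apply Lemma 9 with $\alpha=C\mu\delta$ and $t=\beta^2\zeta_\pm^{q+\mu}$, cut off where $\zeta_\pm$ exceeds a small constant. Beyond that constant the anisotropy is already bounded.
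- Where $s\simeq1$, the surface is flat up to the terms allowed in (3.2). The defect is comparable to a sum of at most three terms, coming from $\Phi_+$, $\Phi_-$ and $y'$. They satisfy (3.2) with $\Lambda=1$, slopes $\beta_j\le C\beta$ and Lipschitz functions $\zeta_j$. Their sum satisfies (3.2) with $\zeta\simeq\max_j(\beta_j/\beta)^{2/q}\zeta_j$. This also covers the points of $\mathcal R_1$ near its two side vertices.

These regions contribute at most
$$C\mu^2\delta^2\Big(\int_0^Cs^\mu\,\frac{ds}s+\int_{c\xi_0}^C\frac{ds}s\Big)\le C\mu\delta^2$$
to the integral of the density.

*Step 4: the outer and inner ends.* For $|x|\ge4$ we have $\hat Y=\iota x$. In $4\le|x|\le7$, replace $\Phi$ by a regularized maximum of $\Phi$ and $C_4(|x|^2-25)$, where $2C_3C_4\mu^2\delta^2=f_*$. If $C_*$ is large, this is a uniformly convex interpolation. It gives the required formula for $|x|\ge6$.

For $|x|\le c\epsilon w$, the construction in Lemma 10 gives
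$$y=(1-f(|x|))\,e^{\delta J_1}\iota x,\qquad f\simeq\epsilon w^{1/2}\delta^2.$$
For any such radial map, the eigenvalues of the defect are comparable to $f$ and $(tf(t))'$. We may therefore modify $f$ inwards, subject to $t|f'|\le f/2$ and $t^2|f''|\le Cf$, so that it equals $f_*$ for $t\le7w^4$. The density in this region is at most $Cf_*|x|^{-2}$. Its integral is $O(\mu^2\delta^2|\ln w|)=O(\mu\delta^2)$.

The bending estimate follows from (4.2). ∎

All bounds on the density came from Lemma 8 on small discs. They remain valid when rescaled cells are nested inside one another.

### 4.2 Proofs of Theorems 2 and 3

The lower bound in Theorem 2 follows from Theorem 1. Compactness and the lower bounds in Theorem 3 are Proposition 6. It remains to construct the deformations.

*Step 1: approximation of the limit.* Let $y$ be an isometry satisfying the relevant point conditions. Smooth isometries are dense in the $H^2$ isometries of a smooth convex domain [12]. After a dilation, each approximating map is smooth on a larger convex domain $\tilde\omega$.

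The components of these maps have zero Hessian determinant. By Lemma 4, each entry of their gradient at the origin lies between its extreme values on any surrounding circle. Along a subsequence, the gradients converge uniformly on almost every circle. Since $\nabla y$ is continuous, their values at the origin converge to $\nabla y(0)$. After small rigid motions, we may thus assume that $y$ itself is smooth on $\tilde\omega$.

We use the structure of developable surfaces [8, 12]. Each point lies either on a chord along which $\nabla y$ is constant, or in a convex flat piece whose extreme points belong to $\partial\tilde\omega$. So the origin lies in a chord or triangle $\Sigma$, with vertices on $\partial\tilde\omega$, on which $\nabla y$ is constant.

By the Codazzi equations $II=\nabla^2v$ for some function $v$. Its gradient is constant on $\Sigma$, and $\det\nabla^2v=0$. Let $\chi$ vanish near zero and equal one on $[1,\infty)$. The forms
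$$\chi\big(k|\nabla v-\nabla v(0)|\big)\,II$$
again satisfy the Gauss–Codazzi equations, because $d(\partial_1v)\wedge d(\partial_2v)=0$. They vanish near $\Sigma$. As $k\to\infty$ they converge to $II$ almost everywhere, with local uniform bounds. The corresponding isometries, normalized at the origin, converge to $y$ in $H^2(\omega)$.

By a diagonal argument, it suffices to treat a smooth $y$ that is affine near $\Sigma$.

*Step 2: case (a).* The recovery sequence of [6] is
$$u_h=y+x_3\nu+\tfrac12x_3^2\,\mathbf b,\tag{4.6}$$
where $\mathbf b$ realizes the minimum defining $Q_2$ and depends linearly on $II$. Near the origin, $u_h$ is the identity. So it belongs to $\mathcal A_{h,r}$ for small $r$, and $E_h(u_h)\to E_0(y)$.

*Step 3: the boundary layer in case (b).* Put
$$n=|\ln h|,\qquad w=n^{-1/40},\qquad N=\Big\lfloor\frac{|\ln r|}{24|\ln w|}\Big\rfloor,\qquad\delta_*=\frac{2\pi}N.$$
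Since $|\ln r|\ge\sqrt n$, we have $2\delta_*\le w^{10}$ for small $h$. Define $\mu$ and $f_*$ as in Section 4.1.

Fix $\omega\Subset\hat\omega\Subset\tilde\omega$ with $\hat\omega$ convex. If $\Sigma$ is a chord, let $P$ be the distance to its line. If $\Sigma$ is a triangle, let $P$ be the maximum of the signed distances to the lines of its sides, positive outside. In $\hat\omega$, the function $P$ is affine on each component of $\{P>0\}$.

Put $\rho=c_2(1+|x|^2)$ and $\tau=P/\rho$. Choose $c_2$ so small that $y$ is affine on $\hat\omega\cap\{\tau<3\}$. Consider
$$y\circ\Big(x-\frac{f_*}{3c_2}\nabla\big(\rho H(\tau)\big)\Big).$$
On each component of $\{\tau\ge2\}$, this is $y$ with a translated argument. In a fixed disc $B_{7b}$ it equals $(1-f_*)\nabla y(0)x$. By (3.4), it satisfies (3.2) on $\{\tau<2\}$, with $\Lambda=1$, $\beta^2=f_*$, $\kappa_0=0$ and $s=\operatorname{dist}(\cdot,\partial\hat\omega)$. Its weighted density therefore has integral $O(f_*)$.

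Every rotation is a product of three rotations about $e_1,e_2,e_1$, with angles in $[2\pi,4\pi]$. Split each of these into $N$ equal parts. Insert $3N$ nested copies of Lemma 11, with the corresponding axes, at the scales $bw^{4j}$. We choose the angles so that the cells carry the frame $\nabla y(0)$ to $\iota$.

In a central disc of radius at least $b\sqrt r$, the map is now $(1-f_*)\iota x$. Put $r_1=b\sqrt r/4$. Replace $f_*$ there by a nondecreasing radial function that vanishes for $|x|\le r_1$, behaves like $f_*(|x|/r_1-1)^{q+1}$ just outside, and equals $f_*$ for $|x|\ge2r_1$. Again (3.2) holds, and the contribution is $O(f_*)$.

The resulting map has mass at most $Cn(N\mu\delta_*^2+f_*)$. The bending energy on the isometric parts of the cells is at most $CN\delta_*^2w^{-2}$. Also $A^2d\le C\delta_*^2\to0$, so Proposition 7 applies.

We obtain $y_h^*\in H^2_{loc}(\hat\omega)^3$, equal to $\iota x$ on $B_{r_1}$, with $y_h^*\to y$ in $H^1(\omega)$. Put $e_h=|\nabla^2y_h^*|^2+h^{-2}|D[y_h^*]|^2$. On a fixed neighbourhood $\omega'\Subset\hat\omega$ of $\overline\omega$,
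$$\int_{\omega'\cap\{\tau<11/4\}}e_h\le C\,\frac{n\mu+w^{-2}}N\le C\,\frac{n^{1-2c_*}}{|\ln r|}.\tag{4.7}$$
Here $\mu=n^{-a/1600}$, and we may take $c_*=a/4000$. Under assumption (b), the right-hand side is $O(n^{-c_*})$.

*Step 4: return to three dimensions.* Let $Y_h=\varphi_h*y_h^*$. Define $u_h$ by (4.6), with $Y_h$ and its unit normal in place of $y$ and $\nu$. The field $\mathbf b$ vanishes on $\{\tau<3\}$; on the rest we translate it along with $y$. Since $Y_h=\iota x$ near $r\theta$, we have $u_h\in\mathcal A_{h,r}$.

On $\{\tau>5/2\}$, the map $Y_h$ differs from a translate of $y$ by $O(h^2)$ in $C^3$. The energy of this part tends to $E_0(y)$, as in Step 2.

On $\{\tau\le5/2\}$, Poincaré's inequality gives
$$|D[Y_h](x)|^2+h^2|\nabla^2Y_h(x)|^2\le C\int_{x+B_h}e_h.$$
By (4.7), the right-hand side tends to zero uniformly. Thus $\nabla u_h$ stays in the neighbourhood of $SO(3)$ where $W$ is bounded by a multiple of the squared distance. Integrating in $x$ bounds the energy of this part by a constant times (4.7). Therefore
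$$\bar u_h\to y\ \text{ in }H^1(\omega)^3,\qquad E_h(u_h)\to E_0(y),$$
which completes the proof of Theorem 3.

Finally, take $y=R\iota x$, where $R$ is a rotation through the angle $\pi$. Then the whole energy is bounded by (4.7). The mean of $|\nabla u_h-I|^2$ tends to $|R-I|^2=8$, uniformly in the stated range of $r$. This gives the upper bound in Theorem 2. ∎
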